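\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Lip}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The synchronization threshold of oscillator networks\\ with arbitrary heterogeneous delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transmission delays differ from link to link in most networks of oscillators, and are seldom known. We determine the exact coupling strength below which no choice of delays can synchronize a large Kuramoto network with random natural frequencies. This threshold is $K_*=1/\|\Phi\|_\infty$, where $\Phi$ is a Cauchy transform of the frequency density. Below $K_*$, we consider any directed network with diverging degrees, any phase lags, and any tight family of delays independent of the frequencies. We show that with high probability all its solutions are incoherent in mean square on every long time interval, however late. Above $K_*$, a single common delay sustains a coherent rotating wave. The same constant is the delay-independent threshold for global stability of incoherence in the mean-field equation. The proofs rest on a sharp inequality: the nonlinear gain of a heterogeneous population equals its linear gain. We compute $K_*$ in several examples. It coincides with Kuramoto's critical coupling for Gaussian, Lorentzian and semicircular frequencies, is strictly smaller for a flat-topped density, and vanishes for uniform frequencies.
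\end{abstract}

\section*{Introduction}

Coupled oscillators rarely interact instantaneously. Neurons, lasers and cellular clocks exchange signals that take time to travel and to be processed, and this time depends on the pair of units considered. Such delays shift the onset of collective rhythms and can make several rhythms coexist. They are also among the hardest parameters of a network to measure. It is therefore useful to know which conclusions on synchronization hold for all values of the delays.

The standard framework for these questions is the Kuramoto model \cite{kuramoto,strogatz}. Without delays, and for a frequency density $g$ that is symmetric and unimodal around $\omega_0$, the incoherent state of the mean-field equation loses stability at $K_c=2/(\pi g(\omega_0))$ \cite{strogatz-mirollo}. Local nonlinear stability below $K_c$ was proved in \cite{chiba,fernandez,dietert}, and the onset on networks was studied in \cite{restrepo,chiba-medvedev}. The closest earlier result to ours is due to Dietert \cite{dietert}. For the undelayed mean-field equation with square-integrable data, he proved \emph{global} stability when $K<2/\int_0^\infty|\hat g|$, a bound equal to $K_c$ for Gaussian and Lorentzian densities. With a common delay, linear stability diagrams and rotating solutions were computed in \cite{yeung,choi,montbrio}; see \cite{shu} for a recent rigorous linear theory. Lee, Ott and Antonsen \cite{lee} treated distributed delays for Lorentzian frequencies on the invariant manifold of \cite{ott}. These studies show that stable incoherence often coexists with stable synchrony, so that linear analysis at given delays does not tell whether a network can synchronize. Finite networks raise a further difficulty. Mean-field limits, with or without random delays, are established on bounded time intervals \cite{lancellotti,sznitman,touboul}. Controlling a large finite population for all times is an old question even without delays \cite{strogatz,dietert-fernandez}.

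The question addressed in this article is the following. Given the distribution of the frequencies, how strong must the coupling be before \emph{some} choice of delays and \emph{some} initial condition produce lasting coherence? Linear analysis gives an upper bound on this threshold. The difficulty is to exclude large-amplitude states below that bound, including non-stationary ones, in a system of delay equations whose dimension grows and whose coefficients have no regularity.

We prove that the linear bound is the exact threshold, for every frequency density, both for finite networks on unbounded time intervals (Theorems~\ref{thm:network} and~\ref{thm:converse}) and for the mean-field equation (Theorem~\ref{thm:meanfield}). The main step (Theorem~\ref{thm:gain}) concerns a population driven by a prescribed field. Whatever the amplitude of the field and the initial phases, the mean square of the order parameter is at most $\|\Phi\|_\infty^2$ times that of the field, up to an error that vanishes on long intervals. To obtain this constant we combine Dietert's energy functional with the nonlinear Plancherel identity of one-dimensional scattering theory. Delays preserve mean squares, so a small-gain argument in the manner of Zames \cite{zames} closes the loop. A sampling argument then transfers the estimate to finite networks, simultaneously for all solutions and all times. We end by evaluating the threshold for classical frequency distributions.

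\section{Setting of the problem}\label{sec:setting}

We consider $N$ oscillators with phases $\theta_j$ and natural frequencies $\omega_j$. The link from $k$ to $j$ has a real weight $K_{jk}$, a phase lag $\alpha_{jk}$ and a delay $\tau_{jk}\ge0$. For $t>0$,
\begin{equation}\label{eq:network}
\dot\theta_j(t)=\omega_j+\sum_{k=1}^N K_{jk}\sin\big(\theta_k(t-\tau_{jk})-\theta_j(t)-\alpha_{jk}\big).
\end{equation}
The right-hand side is globally Lipschitz, so every continuous initial history generates a unique solution. We set $A_{jk}=K_{jk}e^{-i\alpha_{jk}}$ and $x_j=e^{i\theta_j}$. The \emph{local fields} and the \emph{order parameter} are
\[
h_j(t)=\sum_k A_{jk}\,x_k(t-\tau_{jk}),\qquad r(t)=\frac1N\sum_j x_j(t),
\]
and \eqref{eq:network} reads $\dot\theta_j=\omega_j+\im(h_je^{-i\theta_j})$.

The weights and delays are deterministic and depend on $N$. We make the following assumptions, with constants $B\ge1$ and $K>0$ that do not depend on $N$.
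\begin{enumerate}
\item[(H1)] The frequencies $\omega_j$ are independent, with a common probability density $g$.
\item[(H2)] All row sums and column sums of the matrix $(|A_{jk}|)$ are at most $B$, and its operator norm on $\ell^2$ is at most $K$.
\item[(H3)] $\max_{j,k}|A_{jk}|\to0$ as $N\to\infty$.
\item[(H4)] Long delays carry little weight:
\[
\lim_{\tau\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{j,k\,:\,\tau_{jk}>\tau}|A_{jk}|=0 .
\]
\end{enumerate}

\begin{remark}
The all-to-all network $A_{jk}=K/N$ satisfies (H2) and (H3). So does any directed graph with in- and out-degrees at most $d_N\to\infty$ and weights of modulus at most $K/d_N$. Assumption (H4) holds for any uniformly bounded delays, for instance delays proportional to distances in a bounded domain. By Hoeffding's inequality and the Borel--Cantelli lemma, it also holds almost surely for independent delays with a fixed law on $[0,\infty)$. Random weights and delays are covered by conditioning, provided that they are independent of the frequencies.
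\end{remark}

All oscillators may start from the same phase, so a statement valid for every solution has to involve a time average.

\begin{definition}\label{def:incoherent}
The sequence of networks is \emph{uniformly incoherent} if for every $\varepsilon>0$ there is $T>0$ such that the following holds with probability tending to one as $N\to\infty$. For every solution of \eqref{eq:network} and every interval $I\subset[0,\infty)$ of finite length $|I|\ge T$,
\begin{equation}\label{eq:incoherent}
\frac1{|I|}\int_I\Big(|r(t)|^2+\frac1N\sum_j|h_j(t)|^2\Big)dt\le\varepsilon .
\end{equation}
\end{definition}

The probability refers to the frequencies alone, and the initial history may depend on them. The time $T$ does not depend on $N$.

The mean-field counterpart of \eqref{eq:network}, used for instance in \cite{lee}, is
\begin{equation}\label{eq:MF}
\partial_tf+\partial_\theta\big[(\omega+\im(he^{-i\theta}))f\big]=0,\qquad
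h(t)=\int_{[0,\infty)}Z(t-s)\,\eta(ds),\qquad Z(t)=\int e^{i\theta}f(t,d\theta,d\omega).
\end{equation}
Here $f(t)$ is a probability measure with $\omega$-marginal $g$, transported by the characteristics. The complex measure $\eta$ describes the delays and the lags, and has total variation at most $K$. For negative times, $Z$ is a given measurable function bounded by one.

Let $\hat g(\xi)=\int e^{i\xi\omega}g(\omega)d\omega$. We define, for almost every $\omega$,
\begin{equation}\label{eq:Phi}
\Phi(\omega)=\frac\pi2g(\omega)+\frac i2\,\mathrm{p.v.}\!\int\frac{g(\nu)}{\omega-\nu}\,d\nu,
\qquad M=\esssup_{\omega}|\Phi(\omega)|,\qquad K_*=\frac1M ,
\end{equation}
with $K_*=0$ if $M=\infty$. When $M<\infty$ we have $g\le2M/\pi$, so that $g\in L^2$. In that case
\begin{equation}\label{eq:PhiFourier}
\Phi(\omega)=\frac12\int_0^\infty e^{i\xi\omega}\,\overline{\hat g(\xi)}\,d\xi
\end{equation}
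in the $L^2$ sense, and $\Phi$ belongs to the Hardy space $H^2$ of the upper half-plane. In the linearization around incoherence, a field $e^{i\nu t}$ produces the order parameter $\overline{\Phi(\nu)}e^{i\nu t}$. Thus $M$ is the largest linear gain of the population.

We shall prove that all sequences of networks satisfying (H1)--(H4) are uniformly incoherent if $K<K_*$, and that some are not if $K>K_*$. We first bound the nonlinear gain of a population, and then apply the bound to groups of oscillators that receive nearly the same field.

\section{Response of a population to a prescribed field}\label{sec:gain}

In this section $M<\infty$, and $h$ is a measurable complex function of time with $|h|\le R$. If $\dot\theta=\omega+\im(he^{-i\theta})$, then $w=e^{i\theta}$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
\dot w=i\omega w+\tfrac12\big(h-\bar h\,w^2\big).
\end{equation}
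For real $\omega$, the flow of \eqref{eq:riccati} consists of M\"obius automorphisms of the unit disc \cite{ott,marvel}. For a solution $w$ in the closed disc and a compact interval $I$, we put
\[
W_I[w]=\int_I\bar h\,w\,dt .
\]
We denote by $z_I(t,\omega)$ the solution that vanishes at the left end of $I$, and set
\[
V_I(\omega)=W_I[z_I],\qquad S_I(\omega)=\re V_I(\omega).
\]
For $w$ in the open disc we write $s_w=-\log(1-|w|^2)$. The first lemma compares all solutions with $z_I$.

\begin{lemma}\label{lem:riccati}
Let $\omega\in\R$.
\begin{enumerate}
\item[(i)] A solution in the open disc satisfies $\dot s_w=\re(\bar hw)$. In particular $S_I\ge0$.
\item[(ii)] Every solution in the closed disc satisfies
\[
|\re W_I[w]|\le S_I+\log4,\qquad |\im W_I[w]-\im V_I|\le\pi .
\]
\item[(iii)] Let $x$ be a solution on the unit circle, let $T>0$ and $0<\delta\le1$. There are a time $t_*\in[0,T]$ and a solution $w$ in the open disc, both measurable functions of $(\omega,x(0))$, such that $s_w(t_*)\le\log(1/\delta)$ and $|x-w|\le2\delta$ on $[0,T]$.
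\end{enumerate}
\end{lemma}

\begin{proof}
For two solutions $w_1,w_2$, direct differentiation gives
\begin{align}
\frac d{dt}(1-w_1\bar w_2)&=-\tfrac12(\bar hw_1+h\bar w_2)(1-w_1\bar w_2),\label{eq:id1}\\
\frac d{dt}(w_1-w_2)&=\big(i\omega-\tfrac12\bar h(w_1+w_2)\big)(w_1-w_2).\label{eq:id2}
\end{align}
Point (i) is \eqref{eq:id1} with $w_1=w_2$. It shows that $S_I=-\log(1-|z_I|^2)$ at the right end of $I$.

For (ii), take $w_1=w$ and $w_2=z_I$. The quantity $1-w\bar z_I$ has positive real part and starts from $1$. Hence
\[
W_I[w]+\overline{V_I}=-2\log(1-w\bar z_I),
\]
where the principal logarithm is evaluated at the right end of $I$. The imaginary part of the right-hand side lies in $(-\pi,\pi)$. The bound on the real part follows from $\frac12e^{-S_I}\le1-|z_I|\le|1-w\bar z_I|\le2$.

For (iii), let $t_*$ be the smallest minimizer on $[0,T]$ of $t\mapsto\re\int_0^t\bar hx$. Let $w$ be the solution with $w(t_*)=(1-\delta)x(t_*)$. Then $1-|w(t_*)|^2\ge\delta$. By (i) and \eqref{eq:id2}, the function $\beta=|x-w|^2/(1-|w|^2)$ satisfies $\frac d{dt}\log\beta=-\re(\bar hx)$. The choice of $t_*$ gives $\beta\le\beta(t_*)\le\delta$ on $[0,T]$. Since $1-|w|^2\le2|x-w|$, we obtain $|x-w|\le2\beta\le2\delta$.
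\end{proof}

The constant $M$ enters through the next lemma. Formula \eqref{eq:plancherel} in its proof is the classical nonlinear Plancherel identity (see e.g.~\cite{sylvester,denisov}), whose short derivation we include.

\begin{lemma}\label{lem:trace}
For every compact interval $I$,
\[
2\re\int_\R g\,\Phi\,V_I\,d\omega\le M^2\int_I|h|^2dt .
\]
\end{lemma}

\begin{proof}
We drop the index $I$ and allow $\im\omega\ge0$. Since
\[
\frac d{dt}(1-|z|^2)=2\im\omega\,|z|^2-\re(\bar hz)(1-|z|^2),
\]
the solution $z$ stays in the open disc. Thus $V$ is bounded and continuous on the closed upper half-plane, and holomorphic inside. Its real part is the Poisson integral of $S\ge0$. By monotone convergence,
\[
\int_\R S\,d\omega=\pi\lim_{y\to\infty}y\re V(iy).
\]
If $a$ is the left end of $I$, then
\[
z(t,iy)=\frac12\int_a^te^{-y(t-s)}\big(h-\bar hz^2\big)(s)\,ds .
\]
It follows that $|z(t,iy)|\le R/y$, and then that $y\,z(\cdot,iy)\to h/2$ in $L^2(I)$. Therefore
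\begin{equation}\label{eq:plancherel}
\int_\R S\,d\omega=\frac\pi2\int_I|h|^2dt .
\end{equation}
The function $\Phi^2V$ belongs to the Hardy space $H^1$, so its integral over $\R$ vanishes. Using $\pi g=\Phi+\bar\Phi$, we get
\[
2\re\int g\Phi V\,d\omega=\frac2\pi\re\int\big(\Phi^2+|\Phi|^2\big)V\,d\omega=\frac2\pi\int|\Phi|^2S\,d\omega .
\]
We conclude with $S\ge0$ and \eqref{eq:plancherel}.
\end{proof}

We now turn to populations. A population is described by a random pair $(\omega,w(0))$, where $\omega$ has density $g$ and $w(0)$ lies in the closed disc. The process $w(t)$ solves \eqref{eq:riccati}, and we set
\[
m_n(t,\omega)=\E[w(t)^n\mid\omega],\qquad Z_n(t)=\E[w(t)^n],\qquad Z=Z_1 .
\]
The following estimate uses the energy functional of Dietert \cite{dietert}, with a constant weight. Its source term is kept exactly instead of being bounded.

\begin{lemma}\label{lem:energy}
Assume that $\sup_{t\le T}\sum_{n\ge1}\int g^2|m_n(t)|^2d\omega<\infty$. Then
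\[
\sum_{n\ge1}\int_0^T|Z_n|^2dt\le2\pi\sum_{n\ge1}\frac1n\int g^2|m_n(0)|^2d\omega+2\re\E\big[\Phi(\omega)\,W_{[0,T]}[w]\big].
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:riccati} gives $\dot m_n=in\omega m_n+\frac n2(hm_{n-1}-\bar hm_{n+1})$, with $m_0=1$. Let
\[
u_n(t,\xi)=\int e^{i\xi\omega}g(\omega)\,m_n(t,\omega)\,d\omega ,
\]
so that $u_0=\hat g$ and $u_n(t,0)=Z_n(t)$. Along each line $\xi+nt=\text{const}$, the function $u_n$ is absolutely continuous, with derivative $\frac n2(hu_{n-1}-\bar hu_{n+1})$. We integrate the derivative of $|u_n|^2/n$ along these lines over the region $\xi>0$, $0<t<T$. This gives
\[
\frac1n\int_0^\infty|u_n(T,\xi)|^2d\xi+\int_0^T|Z_n|^2dt=\frac1n\int_0^\infty|u_n(0,\xi)|^2d\xi+b_n-b_{n+1},
\]
where
\[
b_n=\re\int_0^T\bar h\int_0^\infty u_n\bar u_{n-1}\,d\xi\,dt .
\]
By the assumption, Plancherel's theorem and dominated convergence, $b_n\to0$. We sum over $n$, drop the first term, and use $\int_0^\infty|u_n(0,\xi)|^2d\xi\le2\pi\int g^2|m_n(0)|^2d\omega$. It remains to compute $b_1$. By \eqref{eq:PhiFourier} and Parseval's formula, $\int_0^\infty u_1\overline{\hat g}\,d\xi=2\int g\,m_1\Phi\,d\omega$. Hence $b_1=2\re\E[\Phi(\omega)W_{[0,T]}[w]]$.
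\end{proof}

We can now bound the gain of the population.

\begin{theorem}[Nonlinear gain]\label{thm:gain}
Let $(\omega,\theta(0))$ be a random pair such that $\omega$ has density $g$. Let $\dot\theta=\omega+\im(he^{-i\theta})$ and $Z_n=\E[e^{in\theta}]$.
\begin{enumerate}
\item[(i)] Whatever the joint law of the pair, for all $T\ge1$,
\[
\int_0^T|Z_1|^2dt\le M^2\int_0^T|h|^2dt+C_0\sqrt T,\qquad C_0=4+2M(R+12).
\]
\item[(ii)] If the pair has a density $f_0\in L^2(\R/2\pi\mathbb Z\times\R)$, then for all $T>0$,
\[
\sum_{n\ge1}\int_0^T|Z_n|^2dt\le M^2\int_0^T|h|^2dt+2\pi^2\|f_0\|_{L^2}^2+2M(\pi+\log4).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use repeatedly that, for $W\in\C$,
\begin{equation}\label{eq:split}
2\re(\Phi W)=\pi g\re W-2\im\Phi\,\im W,\qquad \pi g\le2M,\qquad|\im\Phi|\le M .
\end{equation}

\noindent\emph{Square-integrable data.} The $\theta$-derivative of the velocity is bounded by $R$, so the density at time $t$ satisfies $\|f(t)\|_{L^2}^2\le e^{Rt}\|f_0\|_{L^2}^2$. Moreover $\sum_{n\ge1}\int g^2|m_n(t)|^2d\omega\le\pi\|f(t)\|_{L^2}^2$. Thus Lemma~\ref{lem:energy} applies to $w=e^{i\theta}$, and its first term is at most $2\pi^2\|f_0\|_{L^2}^2$. By \eqref{eq:split} and Lemma~\ref{lem:riccati}(ii),
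\[
2\re\big(\Phi W_{[0,T]}[w]\big)\le2\re\big(\Phi V_{[0,T]}\big)+2M(\pi+\log4).
\]
Lemma~\ref{lem:trace} now gives (ii).

\smallskip
\noindent\emph{Arbitrary data.} We may realize $\theta(0)$ as a measurable function of $\omega$ and of an independent uniform variable. By Jensen's inequality in that variable, it suffices to treat the case where $\theta(0)$ is a measurable function of $\omega$.

Apply Lemma~\ref{lem:riccati}(iii) to $x=e^{i\theta}$ with $\delta=1/T$. We obtain $t_*(\omega)$ and $w(t,\omega)$. The function $\tilde Z=\E[w]$ satisfies $|Z_1-\tilde Z|\le2/T$, and both have modulus at most one. Hence
\begin{equation}\label{eq:tilde}
\int_0^T|Z_1|^2dt\le\int_0^T|\tilde Z|^2dt+4 .
\end{equation}
On $[0,T]$ we have $s_w\le\log T+RT$, so Lemma~\ref{lem:energy} applies with $m_n=w^n$. We have $\sum_n|w|^{2n}/n=s_w$ and $\re W_{[0,T]}[w]=s_w(T)-s_w(0)$. Together with \eqref{eq:split}, this gives
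\begin{equation}\label{eq:twosided}
\int_0^T|\tilde Z|^2dt\le\int g\,\Big[\pi g\,\big(s_w(0)+s_w(T)\big)-2\im\Phi\,\im W_{[0,T]}[w]\Big]d\omega .
\end{equation}

Divide $[0,T]$ into $q=\lceil\sqrt T\,\rceil$ equal intervals $I$, each of length at most $\sqrt T$. By Lemma~\ref{lem:riccati}(i),
\[
s_w(0)+s_w(T)=2s_w(t_*)-\re W_{[0,t_*]}[w]+\re W_{[t_*,T]}[w].
\]
An interval containing $t_*$ in its interior contributes at most $R\sqrt T$ to the last two terms. Every other interval contributes at most $S_I+\log4$, by Lemma~\ref{lem:riccati}(ii). Therefore
\[
s_w(0)+s_w(T)\le\sum_IS_I+2\log T+R\sqrt T+q\log4,\qquad
\Big|\im W_{[0,T]}[w]-\sum_I\im V_I\Big|\le\pi q .
\]
These bounds no longer involve $t_*$. We insert them in \eqref{eq:twosided} and use \eqref{eq:split} again:
\[
\int_0^T|\tilde Z|^2dt\le\sum_I2\re\int g\Phi V_I\,d\omega+2M\big(2\log T+R\sqrt T+q\log4+\pi q\big).
\]
By Lemma~\ref{lem:trace}, the sum is at most $M^2\int_0^T|h|^2$. Since $\log T\le\sqrt T$ and $q\le2\sqrt T$, the last term is at most $2M(R+12)\sqrt T$. With \eqref{eq:tilde}, this proves (i).
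\end{proof}

\begin{remark}
In (i), the initial phases may depend on the frequencies and on the whole future of $h$. They may, for instance, sit on unstable locked positions. This generality is needed for finite networks, whose phases at a late time are unknown.
\end{remark}

\section{Incoherence results}\label{sec:results}

We now close the loop. We begin with the mean-field equation, where the argument is short. We then treat finite networks, and finally show that the threshold cannot be raised.

\subsection{Global stability in the mean-field equation}

\begin{theorem}\label{thm:meanfield}
Let $K<K_*$. Every solution of \eqref{eq:MF} satisfies $\frac1T\int_0^T|Z|^2dt\to0$ as $T\to\infty$. If moreover $f(0)$ has a square-integrable density and $\int s\,|\eta|(ds)<\infty$, then the order parameters $Z_n(t)=\int e^{in\theta}f(t,d\theta,d\omega)$ satisfy
\[
\sum_{n\ge1}\int_0^\infty|Z_n|^2dt<\infty,\qquad Z_n(t)\xrightarrow[t\to\infty]{}0\quad\text{for every }n\ge1 .
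\]
\end{theorem}

\begin{proof}
Let $e(t)=|\eta|((t,\infty))$, and let $\|\cdot\|$ denote the norm of $L^2(0,T)$. We have $|h|\le K$, and Minkowski's inequality gives $\|h\|\le K\|Z\|+\|e\|$. By Theorem~\ref{thm:gain}(i),
\[
(1-KM)\|Z\|\le M\|e\|+\sqrt{C_0}\,T^{1/4}.
\]
Since $e(t)\to0$, the right-hand side is $o(\sqrt T)$.

Under the additional assumptions, $e\in L^2(0,\infty)$. The same computation with Theorem~\ref{thm:gain}(ii) bounds $\|Z\|$, and hence $\|h\|$, independently of $T$. A second use of Theorem~\ref{thm:gain}(ii) bounds $\sum_n\|Z_n\|^2$. Finally,
\[
|Z_n(t)-Z_n(s)|\le\int\min\big(2,\,n(|\omega|+K)|t-s|\big)g(\omega)\,d\omega .
\]
Thus $Z_n$ is uniformly continuous and square-integrable, so it tends to zero.
\end{proof}

\subsection{Uniform incoherence of finite networks}

In a finite network each oscillator has its own field, and this field is correlated with its frequency through the whole past of the solution. We group together the oscillators whose fields are close on a time window. Although the groups depend on the solution, we shall see that $e^{\kappa N}$ groupings suffice for all solutions and all windows, with $\kappa$ as small as we wish. A union bound then shows that the frequencies are equidistributed within the groups.

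We assume $M<\infty$ and set $R=B^2$. For families $u=(u_j)_{j\le N}$ and $v=(v_j)_{j\le N}$ of functions on an interval $Q$, we write
\[
\langle u,v\rangle_Q=\frac1{N|Q|}\sum_j\int_Q\bar u_jv_j\,dt,\qquad\|u\|_Q^2=\langle u,u\rangle_Q .
\]
For probability measures on $\R$, let $d(\mu,\mu')$ be the minimum of $\E[\min(1,|X-X'|)]$ over all couplings. This distance metrizes weak convergence. If $\Part$ is a partition of $\{1,\dots,N\}$ into cells $C$, we denote by $\mu_C$ the empirical distribution of $(\omega_j)_{j\in C}$ and put
\[
D(\Part)=\sum_{C\in\Part}\frac{|C|}N\,d(\mu_C,g).
\]

\begin{lemma}\label{lem:balance}
Let $m\ge1$ and $\gamma>0$. For $N$ large enough, every deterministic partition with at most $m$ cells satisfies $\Prob(D(\Part)>\gamma)\le e^{-\gamma^2N/2}$.
\end{lemma}

\begin{proof}
Let $a(n)\le1$ be the expectation of $d(\mu_C,g)$ for a cell of size $n$. By the law of large numbers, $a(n)\to0$. For any $n_0$,
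\[
\E D(\Part)\le\sup_{n\ge n_0}a(n)+\frac{mn_0}N .
\]
This is at most $\gamma/2$ if $n_0$, and then $N$, are large. Changing one frequency changes $D(\Part)$ by at most $1/N$. The bounded differences inequality \cite{mcdiarmid} bounds the probability of exceeding the mean by $\gamma/2$ by $e^{-\gamma^2N/2}$.
\end{proof}

The next lemma is the finite version of Theorem~\ref{thm:gain}.

\begin{lemma}\label{lem:cells}
Consider a solution of \eqref{eq:network} and an interval $Q\subset[0,\infty)$ of length $L\ge1$. Let $y,\varphi,\psi$ be families of functions on $Q$ bounded by $R$. Assume that $\varphi_j$ and $\psi_j$ depend on $j$ only through its cell in a partition $\Part$. Then
\[
|\langle y,x\rangle_Q|\le M\|y\|_Q\|h\|_Q+C_1L^{-1/4}+C_2(L)\big(D(\Part)+\|h-\varphi\|_Q+\|y-\psi\|_Q\big),
\]
where $C_1=R\sqrt{C_0}$ and $C_2(L)$ depends only on $L$, $R$ and $M$.
\end{lemma}

\begin{proof}
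Fix a cell $C$. Let $(J,\omega)$ be a random pair with $J$ uniform in $C$, $\omega$ of density $g$, and $\E[\min(1,|\omega_J-\omega|)]=d(\mu_C,g)$. Let $\tilde\theta$ solve
\[
\frac{d\tilde\theta}{dt}=\omega+\im\big(\varphi_Ce^{-i\tilde\theta}\big)
\]
on $Q$, with the same value as $\theta_J$ at the left end of $Q$. Set $X_j=\E[e^{i\tilde\theta}]$ for $j\in C$. Theorem~\ref{thm:gain}(i), applied in each cell, gives
\[
\|X\|_Q\le M\|\varphi\|_Q+\sqrt{C_0}\,L^{-1/4}.
\]
By Gronwall's lemma, and since two points of the circle are at distance at most $2$,
\[
\sup_Q|x_J-e^{i\tilde\theta}|\le2e^{RL}\Big(L\min(1,|\omega_J-\omega|)+\int_Q|h_J-\varphi_C|\,dt\Big).
\]
We take expectations and average over the cells. As $\psi$ is constant on cells,
\[
|\langle\psi,x-X\rangle_Q|\le2RLe^{RL}\big(D(\Part)+\|h-\varphi\|_Q\big).
\]
Finally, $|\langle y-\psi,x\rangle_Q|\le\|y-\psi\|_Q$ and $|\langle\psi,X\rangle_Q|\le\|\psi\|_Q\|X\|_Q$. Since $|h_j|\le B\le R$, we also have
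\[
\|\psi\|_Q\|\varphi\|_Q\le\|y\|_Q\|h\|_Q+R\big(\|y-\psi\|_Q+\|h-\varphi\|_Q\big).
\]
Adding these estimates proves the lemma.
\end{proof}

We now show that few families $\varphi$ are needed to approximate all possible fields. The proof is a version of Maurey's sampling method \cite{pisier}, and it is the only place where (H3) is used.

\begin{lemma}\label{lem:sampling}
Fix $L,\tau,\Lambda,\gamma,\kappa>0$. Let $\Lip$ be the set of $\Lambda$-Lipschitz functions $[-\tau,L+\tau]\to\C$ bounded by $B$. Consider operators
\[
(\A u)_j(t)=\sum_ka_{jk}\,u_k(t-\sigma_{jk}),\qquad|\sigma_{jk}|\le\tau,\qquad\sum_k|a_{jk}|\le B,
\]
with $\max_{j,k}|a_{jk}|\to0$ as $N\to\infty$. There is a finite set $\Net$ of functions on $[0,L]$ bounded by $R$, depending only on $L,\Lambda,\gamma$ and $B$, with the following property. For $N$ large enough there is a set $\F\subset\Net^N$ of cardinality at most $e^{\kappa N}$ such that, for every $u\in\Lip^N$, some $\varphi\in\F$ satisfies $\|\A u-\varphi\|_{[0,L]}\le\gamma$.
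\end{lemma}

\begin{proof}
Let $\gamma'=\gamma/(B+3)$. By the Arzel\`a--Ascoli theorem, $\Lip$ contains a finite $\gamma'$-net $\mathcal U$ for the uniform norm. Likewise, the set of $B\Lambda$-Lipschitz functions on $[0,L]$ bounded by $R$ contains a finite $\gamma'$-net $\Net$. Choose $p\in(0,1/3)$ so small that $3p\log(e|\mathcal U|/3p)\le\kappa$.

Take a set $E\subset\{1,\dots,N\}$ with $|E|\le3pN$, and functions $\hat u_k\in\mathcal U$ for $k\in E$. To these data we associate
\[
v_j(t)=\frac1p\sum_{k\in E}a_{jk}\,\hat u_k(t-\sigma_{jk}),
\]
and the family $\varphi$ in which $\varphi_j$ is an element of $\Net$ nearest to $v_j$ in $L^2(0,L)$. Let $\F$ be the set of the families $\varphi$ so obtained. Its cardinality is at most
\[
\sum_{n\le3pN}\binom Nn|\mathcal U|^n\le\Big(\frac{e|\mathcal U|}{3p}\Big)^{3pN}\le e^{\kappa N}.
\]

Given $u\in\Lip^N$, choose $\hat u\in\mathcal U^N$ with each $\hat u_k$ within $\gamma'$ of $u_k$. Then $\|\A u-\A\hat u\|_{[0,L]}\le B\gamma'$. Let $E$ contain each index independently with probability $p$. Each $v_j(t)$ has mean $(\A\hat u)_j(t)$ and variance at most $B^3\max|a_{jk}|/p$. For large $N$, this variance is at most $\gamma'^2/3$. By Markov's inequality, there is a realization with $|E|\le3pN$ and $\|v-\A\hat u\|_{[0,L]}\le\gamma'$. Each $(\A\hat u)_j$ lies within $\gamma'$ of $\Net$, so the corresponding $\varphi$ satisfies $\|\varphi-v\|_{[0,L]}\le2\gamma'$. Altogether, $\|\A u-\varphi\|_{[0,L]}\le(B+3)\gamma'=\gamma$.
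\end{proof}

We can now prove the main result.

\begin{theorem}[Uniform incoherence]\label{thm:network}
Assume (H1)--(H4) with $K<K_*$. Then the sequence of networks is uniformly incoherent. More precisely, for every $\varepsilon>0$ there are $T,c>0$ such that, for all large $N$, the following holds with probability at least $1-e^{-cN}$: inequality \eqref{eq:incoherent} is satisfied by every solution on every interval $I\subset[0,\infty)$ of length at least $T$.
\end{theorem}

\begin{proof}
Let $L\ge1$ and $\gamma\in(0,1)$, to be chosen at the end.

\smallskip
\noindent\emph{Truncation.} By (H4), there is $\tau>0$ such that
\[
\frac BN\sum_{\tau_{jk}>\tau}|A_{jk}|\le\gamma^2
\]
for large $N$. Choose $\Lambda_0$ with $\Prob(|\omega_1|+B>\Lambda_0)\le\gamma^2/2$, and call an oscillator fast if $|\omega_j|+B>\Lambda_0$. By Hoeffding's inequality, there are at most $\gamma^2N$ fast oscillators, except on an event of probability at most $e^{-\gamma^4N/2}$. We exclude that event.

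Let $x_j^\circ=0$ if $j$ is fast and $x_j^\circ=x_j$ otherwise. These functions are $\Lambda_0$-Lipschitz on $[0,\infty)$. Define the truncated operator and its adjoint by
\[
(\A u)_j(t)=\sum_{k:\,\tau_{jk}\le\tau}A_{jk}\,u_k(t-\tau_{jk}),\qquad
(\A^*u)_k(t)=\sum_{j:\,\tau_{jk}\le\tau}\bar A_{jk}\,u_j(t+\tau_{jk}).
\]
On $[\tau,\infty)$ we put $h^\circ=\A x^\circ$ and $y=\A^*h^\circ$. The functions $h_j^\circ$ are bounded by $B$ and $B\Lambda_0$-Lipschitz, and the $y_k$ are bounded by $R$. Moreover,
\[
|h_j-h_j^\circ|\le\sum_{k:\,\tau_{jk}>\tau}|A_{jk}|+\sum_{k\text{ fast}}|A_{jk}| .
\]
By (H2), the two sums have quadratic means over $j$ at most $\gamma$ and $B\gamma$. Hence, on any interval $Q\subset[\tau,\infty)$,
\begin{equation}\label{eq:trunc}
\|x-x^\circ\|_Q\le\gamma,\qquad\|h-h^\circ\|_Q\le2B\gamma .
\end{equation}

\smallskip
\noindent\emph{One event for all windows.} Apply Lemma~\ref{lem:sampling} to $\A$ and to $\A^*$, with $\Lambda=B\Lambda_0$ and $\kappa=\gamma^2/8$. We obtain deterministic sets $\F,\F^*\subset\Net^N$. Each pair $(\varphi,\psi)\in\F\times\F^*$ defines a partition with at most $|\Net|^2$ cells, namely the level sets of $j\mapsto(\varphi_j,\psi_j)$. There are at most $e^{\gamma^2N/4}$ pairs. By Lemma~\ref{lem:balance}, all these partitions satisfy $D\le\gamma$, except on an event of probability at most $e^{-\gamma^2N/4}$. We exclude that event too. The rest of the proof is deterministic and applies to every solution.

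Let $Q=[a,a+L]$ with $a\ge2\tau$. After translation by $a$, the restrictions of $x^\circ$ and $h^\circ$ to $[a-\tau,a+L+\tau]$ belong to $\Lip^N$. The operators commute with translations. Hence there are translates $\varphi,\psi$ of elements of $\F,\F^*$ with $\|h^\circ-\varphi\|_Q\le\gamma$ and $\|y-\psi\|_Q\le\gamma$. Set
\[
\epsilon=C_1L^{-1/4}+C_2(L)(2B+3)\gamma .
\]
We apply Lemma~\ref{lem:cells} twice: first to $y$ and $\psi$, and then with both replaced by the family all of whose members equal $r$. Using \eqref{eq:trunc} and $|r|\le1$, we get
\begin{equation}\label{eq:window}
|\langle y,x\rangle_Q|\le M\|y\|_Q\|h\|_Q+\epsilon,\qquad\|r\|_Q^2\le M\|h\|_Q+\epsilon .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:window} remains true on any interval $J\subset[2\tau,\infty)$ whose length is a multiple of $L$.

\smallskip
\noindent\emph{Closing the loop.} Take such an interval $J$, with $|J|\ge\tau$. Shifting the time variable by $\tau_{jk}$ in each term changes the domain of integration by a set of length at most $2\tau$. Therefore
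\[
\|h^\circ\|_J^2=\langle h^\circ,\A x^\circ\rangle_J\le|\langle y,x^\circ\rangle_J|+\frac{2R\tau}{|J|}.
\]
Next, $\|y_k\|_{L^2(J)}\le\sum_j|A_{jk}|\,\|h_j^\circ\|_{L^2(J+[0,\tau])}$. The bound on the operator norm in (H2) thus gives
\[
\|y\|_J^2\le K^2\Big(\|h^\circ\|_J^2+\frac{B^2\tau}{|J|}\Big).
\]
We combine these two inequalities with \eqref{eq:trunc} and \eqref{eq:window}. For a constant $C_3$ depending only on $B$, $K$ and $M$, we obtain
\[
(1-KM)\,\|h\|_J^2\le\epsilon+C_3\Big(\gamma+\sqrt{\tau/|J|}\Big),\qquad\|r\|_J^2\le M\|h\|_J+\epsilon .
\]
Since $KM<1$, we can make $\|h\|_J^2+\|r\|_J^2\le\varepsilon/2$. To do so we take first $L$ large, then $\gamma$ small, which fixes $\tau$, and finally $|J|$ large. None of these choices depends on $N$.

Any sufficiently long interval $I\subset[0,\infty)$ contains such an interval $J$ with $|I\setminus J|\le2\tau+L$. The integrand in \eqref{eq:incoherent} is at most $1+B^2$. Hence \eqref{eq:incoherent} holds as soon as $|I|$ exceeds a constant $T$ independent of $N$.
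\end{proof}

The theorem also shows that the oscillators keep their natural frequencies.

\begin{corollary}
On the event of Theorem~\ref{thm:network}, every solution satisfies, for all $t\ge0$ and $s\ge T$,
\[
\frac1N\sum_j\Big(\frac{\theta_j(t+s)-\theta_j(t)}s-\omega_j\Big)^2\le\varepsilon .
\]
\end{corollary}

\begin{proof}
This follows from $|\dot\theta_j-\omega_j|\le|h_j|$, Jensen's inequality and \eqref{eq:incoherent}.
\end{proof}

\subsection{Optimality of the threshold}

We now allow $M=\infty$. Above $K_*$, coherence is already possible in the simplest network.

\begin{theorem}\label{thm:converse}
Let $K>K_*$. There is $\tau\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:MF} with $\eta=K\delta_\tau$ has a solution for which $|Z(t)|$ is a positive constant.
\item[(ii)] Under (H1), the networks $A_{jk}=K/N$, $\tau_{jk}=\tau$ are not uniformly incoherent.
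\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A rotating wave.} We use the usual ansatz for partially locked states \cite{strogatz,yeung}. Define
\[
\zeta(\lambda)=i\lambda+\sqrt{1-\lambda^2}\quad(|\lambda|\le1),\qquad
\zeta(\lambda)=i\big(\lambda-\operatorname{sgn}(\lambda)\sqrt{\lambda^2-1}\big)\quad(|\lambda|>1).
\]
This function is continuous and satisfies $|\zeta|\le1$ and $\zeta^2-2i\lambda\zeta=1$. For the field $h(t)=\rho e^{i\nu t}$ with $\rho>0$, it follows that
\[
w(t,\omega)=e^{i\nu t}\,\zeta\big((\omega-\nu)/\rho\big)
\]
solves \eqref{eq:riccati}. Given $\omega$, let $e^{i\bar\theta(0)}$ be distributed according to the harmonic measure of the disc seen from $w(0,\omega)$. This is a Dirac mass if $|w(0,\omega)|=1$. Let $\bar\theta$ evolve in the field $h$ for all $t\in\R$. The flow maps are holomorphic on the closed disc, so the mean value property gives $\E[e^{i\bar\theta(t)}\mid\omega]=w(t,\omega)$. Hence
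\[
Z(t)=\E[e^{i\bar\theta(t)}]=\Psi(\rho)e^{i\nu t},\qquad\Psi(\rho)=\int g(\omega)\,\zeta\big((\omega-\nu)/\rho\big)\,d\omega .
\]

The function $\zeta(\lambda)-\frac i{2\lambda}\mathbf 1_{|\lambda|>1}$ is $O((1+|\lambda|)^{-3})$ and has integral $\pi/2$. We use the almost everywhere convergence of approximate identities and of truncated Hilbert transforms for integrable functions \cite{stein}. It gives $\Psi(\rho)/\rho\to\overline{\Phi(\nu)}$ as $\rho\to0$, for almost every $\nu$. Since $KM>1$, we can fix such a $\nu\ne0$ with $K|\Phi(\nu)|>1$.

The continuous function $K|\Psi(\rho)|/\rho$ exceeds $1$ for small $\rho$ and is at most $1$ for $\rho=K$. It therefore equals $1$ at some $\rho\in(0,K]$. As $\nu\ne0$, there is $\tau\ge0$ with $Ke^{-i\nu\tau}\Psi(\rho)=\rho$. This says that $h(t)=KZ(t-\tau)$. Thus the law of $(\bar\theta(t),\omega)$ solves \eqref{eq:MF}, with $|Z|=\rho/K$.

\smallskip
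\noindent\emph{Finite networks.} We use the coupling method \cite{sznitman}, as applied to delayed networks in \cite{touboul}. Let $(\omega_j,\bar\theta_j)$ be independent copies of $(\omega,\bar\theta)$. Let $\theta$ be the solution of \eqref{eq:network} that equals $(\bar\theta_j)$ on $[-\tau,0]$. By independence,
\[
\E\Big|\frac1N\sum_je^{i\bar\theta_j(t)}-Z(t)\Big|\le N^{-1/2}\qquad\text{for all }t .
\]
Consequently $\Delta(t)=\sup_{s\le t}\frac1N\sum_j\E|\theta_j(s)-\bar\theta_j(s)|$ satisfies
\[
\Delta(t)\le\int_0^t\big(2K\Delta(s)+KN^{-1/2}\big)ds .
\]
Gronwall's lemma gives $\E|r(t)-Z(t)|\le(1+KTe^{2KT})N^{-1/2}$ on $[0,T]$. Hence, for every $T$, with probability tending to one over the frequencies, some solution satisfies $\frac1T\int_0^T|r|^2dt\ge\rho^2/(2K^2)$. Definition~\ref{def:incoherent} therefore fails for $\varepsilon<\rho^2/(2K^2)$.
\end{proof}

\section{The threshold for classical frequency distributions}\label{sec:examples}

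Let $g$ be continuous at its center $\omega_0$, symmetric and unimodal. We compare $K_*$ with Kuramoto's value $K_c$ and with the constant $K_D=2/\int_0^\infty|\hat g|$ of \cite{dietert}. By \eqref{eq:Phi} and \eqref{eq:PhiFourier},
\[
K_D\le K_*\le K_c .
\]
None of these constants depends on $\omega_0$, although the effect of a given delay does. We take $\omega_0=0$ in the computations.

\subsection{Distributions for which delays never help}

If $\hat g$ is nonnegative and integrable, then $\int_0^\infty\hat g=\pi g(0)$ and the three constants coincide. This gives $K_*=\sigma\sqrt{8/\pi}$ for a Gaussian law of variance $\sigma^2$, and $K_*=2\Delta$ for a Lorentzian law of half-width $\Delta$. The Laplace and triangular laws belong to the same class. For these laws, no delays, lags or network structure allowed by (H2)--(H4) can sustain coherence below Kuramoto's coupling. In particular, the hysteresis loops found in \cite{yeung,lee} cannot extend below $K=2\Delta$ for Lorentzian frequencies. In this class, the square-integrable case of Theorem~\ref{thm:meanfield} could also be reached by adapting the weighted energy of \cite{dietert}. The finite networks require Theorem~\ref{thm:gain}(i).

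For the semicircle law $g(\omega)=\frac2\pi\sqrt{(1-\omega^2)_+}$, we have $\Phi=\zeta$, with $\zeta$ as in the proof of Theorem~\ref{thm:converse}. Hence $K_*=K_c=1$. Here $\hat g$ changes sign, so that $K_D<1$. Theorem~\ref{thm:meanfield} thus improves the range of global stability given in \cite{dietert} even without delays.

\subsection{Distributions for which delays lower the threshold}

Consider the flat-topped density $g(\omega)=\sqrt2/(\pi(1+\omega^4))$. For $\xi\ge0$,
\[
\hat g(\xi)=e^{-\xi/\sqrt2}\Big(\cos\frac\xi{\sqrt2}+\sin\frac\xi{\sqrt2}\Big),\qquad\text{so that}\qquad
|\Phi(\omega)|^2=\frac{\omega^2+2}{4(1+\omega^4)} .
\]
The maximum is reached at $\omega^2=\sqrt5-2$, away from the center. The three constants are distinct:
\[
K_D\approx1.240,\qquad K_*=\sqrt{8(\sqrt5-2)}\approx1.374,\qquad K_c=\sqrt2\approx1.414 .
\]
For $K_*<K<K_c$, a suitable delay sustains a rotating wave, whereas the undelayed incoherent state is linearly stable.

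For the uniform law on $[-a,a]$, we have $K_c=4a/\pi$ and
\[
\im\Phi(\omega)=\frac1{4a}\log\Big|\frac{\omega+a}{\omega-a}\Big| .
\]
This function is unbounded, so $K_*=0$. At arbitrarily weak coupling, some delay sustains a coherent wave whose frequency lies near an edge of the distribution.

\section{Conclusion}

We have determined when a large Kuramoto network is incoherent for all values of its delays. The threshold is the inverse of the largest linear gain of the population, and it depends on the frequency density alone. Below it, incoherence holds for all initial histories and on all long time intervals, in finite directed networks as well as in the mean-field equation. Above it, one common delay produces a coherent wave. Bistability can thus defeat linear analysis at given delays, but it does not affect the worst case over all delays.

Several points are not covered. We do not decide the borderline case $K=K_*$. Theorem~\ref{thm:network} gives no explicit rate in $N$, and in particular not the rate $N^{-1/2}$ expected for the order parameter of the undelayed model \cite{strogatz}. Theorem~\ref{thm:converse} produces coherent solutions of finite networks on arbitrarily long but bounded intervals, and does not address the stability of the wave. Finally, for one given distribution of delays, the threshold of global stability can exceed $K_*$. Computing it would require a version of Theorem~\ref{thm:gain} that retains information on the phase of the response as well as on its size.

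\begin{thebibliography}{99}

\bibitem{chiba} H. Chiba, A proof of the Kuramoto conjecture for a bifurcation structure of the infinite-dimensional Kuramoto model, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 762--834.

\bibitem{chiba-medvedev} H. Chiba and G. S. Medvedev, The mean field analysis of the Kuramoto model on graphs I. The mean field equation and transition point formulas, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 131--155.

\bibitem{choi} M. Y. Choi, H. J. Kim, D. Kim and H. Hong, Synchronization in a system of globally coupled oscillators with time delay, \emph{Phys. Rev. E} 61 (2000), 371--381.

\bibitem{denisov} S. A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, \emph{Int. Math. Res. Surv.} (2006), Art. ID 54517.

\bibitem{dietert} H. Dietert, Stability and bifurcation for the Kuramoto model, \emph{J. Math. Pures Appl.} 105 (2016), 451--489.

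\bibitem{dietert-fernandez} H. Dietert and B. Fernandez, The mathematics of asymptotic stability in the Kuramoto model, \emph{Proc. R. Soc. A} 474 (2018), 20180467.

\bibitem{fernandez} B. Fernandez, D. G\'erard-Varet and G. Giacomin, Landau damping in the Kuramoto model, \emph{Ann. Henri Poincar\'e} 17 (2016), 1793--1823.

\bibitem{kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, 1984.

\bibitem{lancellotti} C. Lancellotti, On the Vlasov limit for systems of nonlinearly coupled oscillators without noise, \emph{Transport Theory Statist. Phys.} 34 (2005), 523--535.

\bibitem{lee} W. S. Lee, E. Ott and T. M. Antonsen, Large coupled oscillator systems with heterogeneous interaction delays, \emph{Phys. Rev. Lett.} 103 (2009), 044101.

\bibitem{marvel} S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action, \emph{Chaos} 19 (2009), 043104.

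\bibitem{mcdiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{montbrio} E. Montbri\'o, D. Paz\'o and J. Schmidt, Time delay in the Kuramoto model with bimodal frequency distribution, \emph{Phys. Rev. E} 74 (2006), 056201.

\bibitem{ott} E. Ott and T. M. Antonsen, Low dimensional behavior of large systems of globally coupled oscillators, \emph{Chaos} 18 (2008), 037113.

\bibitem{pisier} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp. 5, \'Ecole Polytechnique.

\bibitem{restrepo} J. G. Restrepo, E. Ott and B. R. Hunt, Onset of synchronization in large networks of coupled oscillators, \emph{Phys. Rev. E} 71 (2005), 036151.

\bibitem{shu} H. Shu, Asymptotic behavior of solutions to linear evolution equations with time delay via a spectral theory on Gelfand triples, arXiv:2603.28640 (2026).

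\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{strogatz} S. H. Strogatz, From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators, \emph{Physica D} 143 (2000), 1--20.

\bibitem{strogatz-mirollo} S. H. Strogatz and R. E. Mirollo, Stability of incoherence in a population of coupled oscillators, \emph{J. Stat. Phys.} 63 (1991), 613--635.

\bibitem{sylvester} J. Sylvester and D. P. Winebrenner, Linear and nonlinear inverse scattering, \emph{SIAM J. Appl. Math.} 59 (1999), 669--699.

\bibitem{sznitman} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{touboul} J. Touboul, Limits and dynamics of stochastic neuronal networks with random heterogeneous delays, \emph{J. Stat. Phys.} 149 (2012), 569--597.

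\bibitem{yeung} M. K. S. Yeung and S. H. Strogatz, Time delay in the Kuramoto model of coupled oscillators, \emph{Phys. Rev. Lett.} 82 (1999), 648--651.

\bibitem{zames} G. Zames, On the input-output stability of time-varying nonlinear feedback systems, Part I, \emph{IEEE Trans. Automat. Control} 11 (1966), 228--238.

\end{thebibliography}

\end{document}
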